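# The sharp discrepancy bound for algebraic points of small height

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amoroso and Plessis, extending a theorem of Mignotte, proved that the conjugates of a set of $n$ algebraic numbers of mean height $h$ have mean angular discrepancy $O(H^{1/3})$, where $H=h+\frac{\log 2n}{2n}$. We prove the bound $\frac{\sqrt2}{\pi}\sqrt{H\log(1/H)}+5\sqrt H$. We show that the exponent, the logarithm and the constant $\sqrt2/\pi$ are all optimal. We then prove the corresponding bound, again with the optimal constant, on tori of every dimension.

## 1. Introduction

We view $\overline{\mathbb Q}$ as a subfield of $\mathbb C$ and write $h$ for the absolute logarithmic Weil height. For $\xi\in(\overline{\mathbb Q}^*)^N$ put $h(\xi)=\sum_i h(\xi_i)$. For a finite nonempty set $S$, let $\mu_S$ be the uniform probability measure on $S$. When $S$ consists of algebraic points, $\bar h(S)$ is their mean height, and $\mathbb E_\sigma$ is the average over the embeddings $\sigma:\mathbb Q(S)\to\mathbb C$. Enlarging the field does not change this average.

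A *sector of measure* $a\in(0,1)$ is the set of $z\in\mathbb C^*$ whose argument lies in a given arc of length $2\pi a$. Each endpoint may be included or not. The *discrepancy* of a finite set $T\subset(\mathbb C^*)^N$ is
$$D(T)=\sup\big|\mu_T(\Delta_1\times\dots\times\Delta_N)-a_1\cdots a_N\big|,$$
where $\Delta_i$ runs over all sectors and $a_i$ is its measure. Allowing $a_i\in\{0,1\}$ would not change the supremum.

### Previous results

Amoroso and Plessis [AP, Theorem 1.2] proved that for $S\subset\overline{\mathbb Q}^*$ with $|S|=n$, and each fixed sector $\Delta$ of measure $a$,
$$\mathbb E_\sigma|\mu_{\sigma S}(\Delta)-a|\le 24\Big(\bar h(S)+\frac{\log 2n}{n}\Big)^{1/3}.\tag{1}$$
For Galois orbits the exponent $1/3$ is due to Mignotte [Mi].

In dimension $N$, Carneiro and Das [CD, Theorem 10] bound the discrepancy of the Galois orbit of $\xi$ by $h_{\mathcal D}(\xi)^{1/3}$ times a logarithmic factor. Here
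$$h_{\mathcal D}(\xi)=h(\xi)+\frac{\log 2\mathcal D(\xi)}{3\mathcal D(\xi)},\qquad \mathcal D(\xi)=\min_{0\ne m\in\mathbb Z^N}\|m\|_1\,[\mathbb Q(\xi^m):\mathbb Q].$$

To my knowledge these are the best discrepancy bounds of this kind in the literature. The exponent $1/2$ is known for Galois orbits and sufficiently regular test functions [FR, DNS, BM, CD]. Indicator functions of sectors do not have this regularity.

### New results

Put
$$\Psi(x)=\frac{\sqrt2}{\pi}\sqrt{x\log^+(1/x)}+5\sqrt x .$$

**Theorem 1.** *Let $S\subset\overline{\mathbb Q}^*$ have $n$ elements and let $H\ge\bar h(S)+\frac{\log 2n}{2n}$. Then*
$$\mathbb E_\sigma D(\sigma S)\le\Psi(H).$$

Since $\Psi(H)\le6H^{1/3}$ for $H\le1$, this improves (1) whenever (1) is nontrivial. Moreover, the sector may now depend on $\sigma$. The bound is optimal even for a fixed sector.

**Theorem 2.** *Let $0<a<1$ and $\Delta_a=\{|\arg z|\le\pi a\}$. There are $h_a,C_a>0$ with the following property. For every $0<h<h_a$ and every $n\ge1$ there is a set $S$ of $n$ nonzero algebraic numbers, each of height at most $h$, such that*
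$$\mathbb E_\sigma|\mu_{\sigma S}(\Delta_a)-a|\ \ge\ \frac{\sqrt2}{\pi}\sqrt{h\log(1/h)}-C_a\sqrt h .$$

Consider the supremum of the left side of (1) over all sectors and all $S$ with $|S|=n$ and $\bar h(S)\le h$. By Theorems 1 and 2, it equals
$$\Big(\frac{\sqrt2}{\pi}+o(1)\Big)\sqrt{h\log(1/h)}\qquad\text{as } h\to0,\quad \frac{nh}{\log 2n}\to\infty .$$

In higher dimension, cardinality is replaced by an interpolation degree. Let $\mathcal P_d$ be the space of complex polynomials in $N$ variables of degree less than $d$ in each variable. A set is *$d$-unisolvent* if it has $d^N$ points and no nonzero element of $\mathcal P_d$ vanishes on it. For $N=1$ every set of $d$ points is $d$-unisolvent.

**Theorem 3.** *Let $N\ge2$ and $d\geq 1$. Let $S\subset(\overline{\mathbb Q}^*)^N$ be finite, and let*
$$H\ge\frac{\bar h(S)}N+\frac{2N\log 2d}{d}.\tag{2}$$

(a) *Suppose that $S$ is $d$-unisolvent, or that $S$ is a Galois orbit over some subfield of $\overline{\mathbb Q}$ and no nonzero element of $\mathcal P_d$ vanishes on $S$. Then*
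$$\mathbb E_\sigma D(\sigma S)\le N\,\Psi(H).$$

(b) *For arbitrary $S$ we have $\mathbb E_\sigma D(\sigma S)\le N\Psi(H)+\varepsilon_d(S)$, where $\varepsilon_d(S)$ is the largest proportion of $S$ on which a nonzero element of $\mathcal P_d$ vanishes.*

(c) *Let $c<\sqrt2/\pi$. For every sufficiently small $H$ there are $d$ and a $d$-unisolvent $S$ satisfying (2) with $\mathbb E_\sigma D(\sigma S)\ge cN\sqrt{H\log(1/H)}$.*

There are two corollaries. The first replaces the exponent $1/3$ of Carneiro and Das by $1/2$, because the quantity $x$ below is at most $5h_{\mathcal D}(\xi)$.

**Corollary 4.** *Let $S$ be the Galois orbit over $\mathbb Q$ of $\xi\in(\overline{\mathbb Q}^*)^N$. If $x=h(\xi)+1/\mathcal D(\xi)\le1/2$, then*
$$D(S)\ll_N x^{1/2}\big(\log(1/x)\big)^{\kappa(N)},$$
*where $\kappa(N)$ depends only on $N$.*

The second replaces the rate $H^{1/6}$, which [AP, Theorem 1.5(1)] gives after optimization, by $H^{1/2}$. Let $\lambda$ be the Haar probability measure on the unit circle.

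**Corollary 5.** *Let $S,H$ be as in Theorem 1 with $n\ge2$, and let $r>1$. Let $f:\mathbb C^*\to\mathbb C$ have Lipschitz constant $\mathrm{Lip}_r(f)$ on $\mathcal A_r=\{1/r\le|z|\le r\}$, and put $S'=\bigcup_\sigma\sigma S$. Then*
$$\mathbb E_\sigma\Big|\int f\,d\mu_{\sigma S}-\int f\,d\lambda\Big|\le \mathrm{Lip}_r(f)\big(5\sqrt H+2r\bar h(S)\big)+\big(\|f\|_{\infty,S'\setminus\mathcal A_r}+\|f\|_{\infty,\mathcal A_r}\big)\frac{2\bar h(S)}{\log r}.$$

**Scope of the optimality.** The sets in Theorem 2 are subsets of Galois orbits over real quadratic fields. I do not claim that the logarithm or the constant is optimal for orbits over $\mathbb Q$, or when $h=o(\log n/n)$. At height zero, Theorem 1 gives $O(n^{-1/2}\log n)$. The exponent is still optimal there: the $n\asymp q^2$ roots of unity of order at most $q$ miss an open sector of measure $1/q$.

### Methods

Bounding a logarithmic energy by the product formula is standard; see [FR]. Discrepancy bounds of the shape $\sqrt{I\log(1/I)}$, for measures of energy $I$ on a curve, go back to Kleiner; see [AB]. Combining these ideas is the natural route to the order of magnitude in Theorem 1. The main new points are the exact constant, the matching construction, and the passage to several variables.

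For Theorem 2 we perturb the height, in the spirit of [SUZ], with opposite signs at the two real places of a quadratic field. We then let the field vary. For Theorem 3 we convert the one-variable inequality into an eigenvalue estimate and take tensor products. This use of eigenvalues is inspired by Landau's work on sampling and interpolation [La].

## 2. One variable

For a $d$-unisolvent set $T\subset(\mathbb C^*)^N$ define
$$\Lambda(T)=(d-1)\sum_{z\in T}\sum_{i=1}^N\log^+|z_i|-\log\big|\det(z^m)_{z\in T,\ m\in\{0,\dots,d-1\}^N}\big|,$$
$$R(T)=\frac1{|T|}\sum_{z\in T}\sum_{i=1}^N\big|\log|z_i|\big| .$$

**Lemma 6.** *If the points of $T$ are algebraic, then*
$$\mathbb E_\sigma\Lambda(\sigma T)\le (d-1)|T|\,\bar h(T),\qquad \mathbb E_\sigma R(\sigma T)\le2\bar h(T).$$

*Proof.* Define $\Lambda$ in the same way at every place of $\mathbb Q(T)$. By the product formula, its normalized sum over all places is $(d-1)\sum_{z\in T} h(z)$. At the finite places it is nonnegative, by the ultrametric inequality. This gives the first bound. The second follows from $|\log|z||=\log^+|z|+\log^+|1/z|$ and $h(1/z)=h(z)$. ∎

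For the rest of this section $N=1$. Put $z^*=z$ if $|z|\le1$, and $z^*=1/\bar z$ otherwise. For $T\subset\mathbb C^*$ with $|T|=n\ge2$, and $k\ge1$, set
$$c_k=\frac1n\sum_{z\in T}\Big(\frac z{|z|}\Big)^k,\qquad b_k=\frac1n\sum_{z\in T}\big(e^{-1/n}z^*\big)^k,\qquad I(T)=\frac{2\Lambda(T)}{n^2}+\frac{\log 2n}n .$$
Since $z^*=e^{-|\log|z||}\,z/|z|$, we have
$$|c_k-b_k|\le\min\{1,\ k(R(T)+1/n)\}.\tag{3}$$
If $S$ and $H$ are as in Theorem 1 and $n\ge2$, Lemma 6 gives
$$\mathbb E_\sigma I(\sigma S)\le2H,\qquad \mathbb E_\sigma R(\sigma S)+1/n\le2H.\tag{4}$$

**Lemma 7.** $\displaystyle\sum_{k\ge1}|b_k|^2/k\le I(T)$.

*Proof.* Let $\rho=e^{-2/n}$. The left side equals
$$-\frac1{n^2}\sum_{y,z\in T}\log\big|1-\rho\, y^*\overline{z^*}\big|.$$
We have
$$|1-y^*\overline{z^*}|\ge\frac{|y-z|}{\max(1,|y|)\max(1,|z|)}.$$
Indeed, equality holds if exactly one of $y,z$ lies outside the closed unit disc. Otherwise the right side is $|y^*-z^*|$, and we use $|1-u\bar v|^2-|u-v|^2=(1-|u|^2)(1-|v|^2)$.

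For $|u|\le1$ we also have
$$|1-\rho u|^2-\rho|1-u|^2=(1-\rho)(1-\rho|u|^2)\ge0 .$$
By Vandermonde's formula, the terms with $y\ne z$ therefore contribute at most $2\Lambda(T)/n^2+(n-1)/n^2$.

Since $1-\rho\ge(2/n)e^{-1/n}$, the diagonal terms contribute at most $\log(n/2)/n+1/n^2$. The total is at most $2\Lambda(T)/n^2+\log(en/2)/n\le I(T)$. ∎

We use Vaaler's approximation theorem [Va] in the following form. Let $Q\ge2$ be an integer, let $e(x)=e^{2\pi ix}$, and put
$$\phi(x)=\pi x(1-x)\cot(\pi x)+x\quad(0<x<1),\qquad F_Q(x)=\sum_{|k|<Q}\Big(1-\frac{|k|}Q\Big)e(kx).$$
Then $0\le\phi\le1$ and $\phi(x)=1+O(x^2)$. Let $\chi$ be the indicator function of an arc of $\mathbb R/\mathbb Z$ with midpoint $x_0$ and length $a\in(0,1)$. Put
$$V_k=\phi(k/Q)\,e(-kx_0)\,\frac{\sin\pi ka}{\pi k}\qquad(1\le k<Q).$$
Then for all $x$,
$$\Big|\chi(x)-a-2\operatorname{Re}\sum_{k=1}^{Q-1}V_ke(kx)\Big|\le\frac{F_Q(x-x_0-a/2)+F_Q(x-x_0+a/2)}{2Q}.\tag{5}$$

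Define $w\ge0$ by $w^2=4\sum_{k<Q}k|V_k|^2$. Young's inequality $\sum_{k=1}^m\cos(kx)/k\ge-1$ gives
$$w^2\le\frac2{\pi^2}\sum_{k<Q}\frac{1-\cos2\pi ka}k\le\frac2{\pi^2}(\log Q+2).\tag{6}$$
Finally, put
$$W_Q=\frac{\sqrt2}\pi\sqrt{\log Q+2}+\frac1{\sqrt3}.$$

**Lemma 8.** *Let $\Delta$ be a sector of measure $a$, with $V_k$ and $w$ as above. Then*
$$\Big|2\operatorname{Re}\sum_{k<Q}V_kb_k\Big|\le w\sqrt{I(T)},\tag{7}$$
$$\Big|\mu_T(\Delta)-a-2\operatorname{Re}\sum_{k<Q}V_kb_k\Big|\le\frac1Q+Q\Big(R(T)+\frac1n\Big)+\sqrt{\frac{I(T)}3}.\tag{8}$$
*Consequently*
$$D(T)\le\frac1Q+Q\Big(R(T)+\frac1n\Big)+W_Q\sqrt{I(T)}.\tag{9}$$

*Proof.* Inequality (7) follows from Cauchy–Schwarz and Lemma 7.

Put $\beta_k=(Q-k)/Q^2$. Averaging (5) over $T$ gives
$$\Big|\mu_T(\Delta)-a-2\operatorname{Re}\sum_{k<Q} V_kc_k\Big|\le\frac1Q+2\sum_{k<Q}\beta_k|c_k|.$$
By (3), replacing $c_k$ by $b_k$ on both sides costs at most $R(T)+1/n$ times
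$$2\sum_{k<Q}k(|V_k|+\beta_k)\le\Big(\frac2\pi+\frac13\Big)Q\le Q.$$
Since $\sum_{k<Q} k\beta_k^2\le1/12$, Cauchy–Schwarz gives $2\sum\beta_k|b_k|\le\sqrt{I(T)/3}$. This proves (8). Inequality (9) follows from (6), (7) and (8). ∎

We record the choice of $Q$. If $0<H\le1/25$ and $Q=\lceil(2H)^{-1/2}\rceil$, then
$$\frac1Q+2QH+W_Q\sqrt{2H}\le\Psi(H).\tag{10}$$
Indeed, $1/Q+2QH\le2\sqrt{2H}+2H\le3.23\sqrt H$. Also $Q\le H^{-1/2}$, so
$$W_Q\sqrt{2H}\le\frac{\sqrt2}\pi\sqrt{H(\log(1/H)+4)}+\sqrt{2H/3}\le\frac{\sqrt2}\pi\sqrt{H\log(1/H)}+1.72\sqrt H .$$

**Proof of Theorem 1.** If $H>1/25$, then $\Psi(H)>1$ and there is nothing to prove. Otherwise $n\ge2$. Average (9) over the sets $\sigma S$, and apply (4), the concavity of the square root, and (10). ∎

**Proof of Corollary 5.** For $z\in\mathcal A_r$ we have
$$|f(z)-f(z/|z|)|\le r\,\mathrm{Lip}_r(f)\,\big|\log|z|\big|.$$
For $z\in S'\setminus\mathcal A_r$, the same difference is at most $(\|f\|_{\infty,S'\setminus\mathcal A_r}+\|f\|_{\infty,\mathcal A_r})\,|\log|z||/\log r$. By Lemma 6, projecting the points to the unit circle therefore costs at most the two terms involving $\bar h(S)$.

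The Fourier coefficients of $f$ on the circle satisfy $\sum k^2|\hat f(k)|^2\le\mathrm{Lip}_r(f)^2$. So the remaining error for $T=\sigma S$ is at most $\mathrm{Lip}_r(f)\big(2\sum_{k\ge1}|c_k|^2/k^2\big)^{1/2}$. By Lemma 7, (3), and the inequality $\sum_{k\ge1}\min(s,1/k)^2\le2s$, this is at most
$$\mathrm{Lip}_r(f)\Big(\sqrt{2I(T)}+2\sqrt{R(T)+1/n}\Big).$$
By (4), its mean is at most $(2+2\sqrt2)\,\mathrm{Lip}_r(f)\sqrt H$. ∎

## 3. Optimality

We need the following form of the strong Szegő theorem [Si, Chapter 6]. If $f$ is a real trigonometric polynomial of mean zero, then for every $\ell\geq 0$,
$$\det\Big(\int z^{j-k}e^{f}\,d\lambda\Big)_{0\le j,k\le\ell}\le\exp\sum_{k\ge1}k|\hat f(k)|^2.\tag{11}$$
Szegő's theorem says that the right side is the limit of the determinants as $\ell\to\infty$. The determinants are nondecreasing. Indeed, the ratio of two consecutive ones is the minimum of $\int|P|^2e^f\,d\lambda$ over monic $P$ of the relevant degree, and this is at least $1$ by Jensen's inequality.

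Let $K$ be a real quadratic field. Write $\sigma_+$ for its inclusion in $\mathbb R$ and $\sigma_-$ for the other embedding. For $\alpha\in\overline{\mathbb Q}$, let $S_\pm(\alpha)$ be the set of roots of the image under $\sigma_\pm$ of the minimal polynomial of $\alpha$ over $K$.

**Proposition 9.** *Let $0<a<1$, and let $h>0$ be small enough in terms of $a$. There are real quadratic fields $K_j$ and nonzero algebraic numbers $\alpha_j$ such that $K_j\subset\mathbb Q(\alpha_j)$, $\deg\alpha_j\to\infty$, $\lim h(\alpha_j)<h$, and*
$$\frac{\mu_{S_+(\alpha_j)}(\Delta_a)-\mu_{S_-(\alpha_j)}(\Delta_a)}2\ge\frac{\sqrt2}\pi\sqrt{h\log(1/h)}-C_a\sqrt h .$$

*Proof.* **Step 1: the perturbation.** Put $h_0=h-h^2$ and $Q=\lceil(2h_0)^{-1/2}\rceil$. Let $V_k$ and $w$ be attached to $\Delta_a$. The $V_k$ are real, because $x_0=0$. The partial sums of $\sum\cos(2\pi ka)/k$ are $O_a(1)$, and $\phi(x)=1+O(x^2)$. Hence
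$$w^2=\frac2{\pi^2}\log Q+O_a(1)=\frac1{\pi^2}\log\frac1h+O_a(1).\tag{12}$$

Put $t=\sqrt{2h_0}/w$ and define
$$V(z)=2\sum_{k<Q}V_k\operatorname{Re}\big((z^*)^k\big)\quad(z\in\mathbb C),\qquad g(\zeta)=4t\sum_{k<Q}kV_k\operatorname{Re}(\zeta^k)\quad(|\zeta|=1).$$
For small $h$ we have $|g|\le4tQ/\pi\le8/(\pi w)\le1$. Thus $(1\pm g)\lambda$ are probability measures, bounded by $2\lambda$.

The power series of the logarithm gives
$$\int\log|\zeta-z|\operatorname{Re}(\zeta^k)\,d\lambda(\zeta)=-\frac{\operatorname{Re}((z^*)^k)}{2k}.$$
Together with orthogonality, this yields
$$\int\log|\zeta-z|\,g(\zeta)\,d\lambda(\zeta)=-tV(z),\qquad\int tVg\,d\lambda=t^2w^2=2h_0.\tag{13}$$

For a real quadratic field $K$ put
$$L_K(\alpha)=\frac12\Big(\int V\,d\mu_{S_+(\alpha)}-\int V\,d\mu_{S_-(\alpha)}\Big).$$

**Step 2: a point of small perturbed height.** We claim that for every $K$ and every $0<\varepsilon<h_0$ there is $\alpha\in\overline{\mathbb Q}$ with
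$$h(\alpha)-tL_K(\alpha)\le-h_0+\varepsilon.\tag{14}$$

For $P\in\mathcal O_K[X]$ of degree at most $\ell$, write $P_\pm=\sigma_\pm P$. The pairs $(P_+,P_-)$ form a lattice of rank $2(\ell+1)$ in the space of pairs of real polynomials of degree at most $\ell$. Equip this space with the quadratic form
$$q(P)=\int|P_+|^2e^{2\ell tV}d\lambda+\int|P_-|^2e^{-2\ell tV}d\lambda .$$
Since $V(\bar z)=V(z)$, the two Gram matrices in the monomial basis are the Toeplitz matrices in (11) for $f=\pm2\ell tV$. Each has determinant at most $\exp(\ell^2t^2w^2)=e^{2\ell^2h_0}$. The lattice therefore has covolume at most
$$\operatorname{disc}(K)^{(\ell+1)/2}e^{2\ell^2h_0}.$$
By Minkowski's theorem there is $P\ne0$ with
$$q(P)\le2(\ell+1)\operatorname{disc}(K)^{1/2}e^{2\ell h_0}.$$
For large $\ell$ this gives $\frac12\log(2q(P))\le\ell(h_0+\varepsilon)$.

Jensen's inequality for the measures $(1\pm g)\lambda$ now gives
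$$\int\big(\log|P_\pm|\pm\ell tV\big)(1\pm g)\,d\lambda\le\ell(h_0+\varepsilon).$$
Count roots with multiplicity. By (13) and $\int V\,d\lambda=0$, the left side equals
$$\int\log|P_\pm|\,d\lambda\ \mp\ t\sum_{P_\pm(z)=0}V(z)\ +\ 2\ell h_0 .$$
The polynomial $P_+P_-$ lies in $\mathbb Z[X]$. Its logarithmic Mahler measure is therefore at least the sum of the heights of its roots, which is $2\sum_{P(\alpha)=0}h(\alpha)$. Averaging over the two signs, we obtain
$$\sum_{P(\alpha)=0}\big(h(\alpha)-tL_K(\alpha)\big)\le\ell(-h_0+\varepsilon)<0 .$$
The sum has at most $\ell$ terms, so one of them satisfies (14).

**Step 3: varying the field.** Choose distinct real quadratic fields $K_j$, numbers $\varepsilon_j\to0$ in $(0,h_0)$, and corresponding $\alpha_j$ satisfying (14). Write $L_j=L_{K_j}(\alpha_j)$. Then $L_j>0$ and $h(\alpha_j)\le t\sup|V|$.

If $K_j\not\subset\mathbb Q(\alpha_j)$, the minimal polynomial of $\alpha_j$ over $K_j$ is rational, and then $L_j=0$. So $K_j\subset\mathbb Q(\alpha_j)$, and in particular $\alpha_j\neq0$. A number field has only finitely many quadratic subfields. Northcott's theorem therefore forces $\deg\alpha_j\to\infty$.

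**Step 4: height and discrepancy.** Half of the embeddings send $S_+(\alpha_j)$ to itself, and the other half send it to $S_-(\alpha_j)$. For $T=S_\pm(\alpha_j)$ we have $|T|\to\infty$, while $Q$ is fixed. Hence
$$\int V\,d\mu_T=2\operatorname{Re}\sum_{k<Q} V_kb_k+o(1).$$
By (7) and (4), $L_j\le w\sqrt{2h(\alpha_j)}+o(1)$. Inserting this in (14) gives
$$\big(\sqrt{h(\alpha_j)}-\sqrt{h_0}\big)^2\le o(1).$$
Thus $h(\alpha_j)\to h_0<h$. Using (14) again,
$$\liminf L_j\ge2h_0/t=w\sqrt{2h_0}.$$
Finally, (8) and (4) give
$$\frac{\mu_{S_+(\alpha_j)}(\Delta_a)-\mu_{S_-(\alpha_j)}(\Delta_a)}2\ge w\sqrt{2h_0}-\frac1Q-2Qh_0-\sqrt{\frac{2h_0}3}-o(1).$$
By (12), the proposition follows after discarding finitely many $j$. ∎

**Proof of Theorem 2.** Take $j$ so large that $h(\alpha_j)\le h$ and $|S_+(\alpha_j)|\ge n$. Let $S$ be any subset of $S_+(\alpha_j)$ with $n$ elements. The average of $\mu_{\sigma S}$ over the embeddings extending $\sigma_\pm$ is $\mu_{S_\pm(\alpha_j)}$. By the triangle inequality,
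$$\mathbb E_\sigma|\mu_{\sigma S}(\Delta_a)-a|\ge\frac12\sum_\pm|\mu_{S_\pm(\alpha_j)}(\Delta_a)-a|\ge\frac{\mu_{S_+(\alpha_j)}(\Delta_a)-\mu_{S_-(\alpha_j)}(\Delta_a)}2 .$$
Now apply Proposition 9. ∎

## 4. Several variables

Fix integers $N,d,Q\ge2$ and a real number $\tau>0$. Put
$$M=d^N,\qquad\eta=\frac1Q+\frac Qd+\frac{\tau W_Q^2}{4d}.$$
Theorem 3 rests on the following inequality, which involves no arithmetic.

**Proposition 10.** *Every $d$-unisolvent set $T\subset(\mathbb C^*)^N$ satisfies*
$$D(T)\le N\Big(\eta+\frac1d\Big)+QR(T)+\frac1\tau\Big(\frac{2\Lambda(T)}M+N\log(24\,dM^2)\Big).$$

*Proof.* For $y\in\mathbb C^*$ define the column vector
$$v(y)=\frac{\exp\big(-\frac12\tau Q\,|\log|y||\big)}{\sqrt d\,\max(1,|y|)^{d-1}}\,(1,y,\dots,y^{d-1})^{\mathsf T}.$$
Then $\|v(y)\|\le1$, and the vectors $v(\zeta)$ with $\zeta^d=1$ form an orthonormal basis of $\mathbb C^d$. We write $\dagger$ for the conjugate transpose. Inequalities between Hermitian matrices refer to the positive semidefinite order.

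**Step 1: a determinant inequality in one variable.** Let $Z\subset\mathbb C^*$ have $d$ elements, and let $\Delta$ be a sector of measure $a$. By the definitions,
$$\log|\det(v(y))_{y\in Z}|^2=d\log2-d^2I(Z)-\tau Qd\,R(Z).$$
Multiply (9) for $Z$ by $\tau d$, and use $\tau dW_Q\sqrt{I(Z)}\le d^2I(Z)+\tau^2W_Q^2/4$. The result is
$$|\det(v(y))_{y\in Z}|^2\,e^{\tau|Z\cap\Delta|}\le2^de^{\tau d(a+\eta)}.\tag{15}$$

**Step 2: eigenvalues.** Let $Y\subset\mathbb C^*$ contain the $d$-th roots of unity and have at most $2M$ elements. Put
$$A=A(Y,\Delta)=\sum_{y\in Y\cap\Delta}v(y)v(y)^\dagger .$$
Its eigenvalues $\gamma_1,\dots,\gamma_d$ lie in $[0,2M]$. The sector contains at least $ad-1$ of the $d$-th roots of unity. Hence at least $ad-1$ of the eigenvalues are at least $1$.

We have
$$\mathrm{Id}+e^\tau A\le2\sum_{y\in Y}e^{\tau\mathbf 1_\Delta(y)}v(y)v(y)^\dagger.$$
The Cauchy–Binet formula and (15) give
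$$\prod_{u=1}^d(1+e^\tau\gamma_u)\le2^d\binom{|Y|}d2^de^{\tau d(a+\eta)}\le(8M)^de^{\tau d(a+\eta)}.\tag{16}$$

Define
$$x_u=\min\{1,\ \tau^{-1}\log(1+e^\tau\gamma_u)\},\qquad p(s)=\frac1d\#\{u:x_u>s\}\quad(0\le s<1).$$
Considering the cases $x_u<1$ and $x_u=1$ separately, we get
$$1+e^\tau\gamma_u\le3Me^{\tau x_u}.\tag{17}$$
If $\gamma_u\ge1$ then $x_u=1$. So $p(s)\ge a-1/d$, and hence $(p(s)-a)_+\le p(s)-a+1/d$. Since $\int_0^1p(s)\,ds=\frac1d\sum_u x_u$, inequality (16) gives
$$\int_0^1(p(s)-a)_+\,ds\le\eta+\frac1d+\frac{\log 8M}\tau.\tag{18}$$

**Step 3: tensor products.** Let $\Delta_1,\dots,\Delta_N$ be sectors of measures $a_1,\dots,a_N$. We treat two pairs $(U,\Phi)$:
$$\text{(i)}\quad U=\{z: z_i\in\Delta_i\text{ for all }i\},\qquad\Phi(p_1,\dots,p_N)=\prod_i p_i;$$
$$\text{(ii)}\quad U=\{z: z_i\in\Delta_i\text{ for some }i\},\qquad\Phi(p_1,\dots,p_N)=1-\prod_i(1-p_i).$$
The complement of a product of sectors is a set of type (ii). It therefore suffices to bound $\mu_T(U)-\Phi(a_1,\dots,a_N)$ from above in both cases.

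Let $Y_i$ consist of the $i$-th coordinates of the points of $T$ together with the $d$-th roots of unity. Apply Step 2 to $A_i=A(Y_i,\Delta_i)$, obtaining $\gamma_{i,u}$, $x_{i,u}$ and $p_i$. Put
$$\mathbf v(z)=v(z_1)\otimes\dots\otimes v(z_N)\in\mathbb C^M,\qquad G=\sum_{z\in T}e^{\tau\mathbf 1_U(z)}\,\mathbf v(z)\mathbf v(z)^\dagger .$$
Since $|T|=M$, we have $\det G=e^{\tau|T\cap U|}\,|\det(\mathbf v(z))_{z\in T}|^2$. That is,
$$\frac1M\log\det G=\tau\mu_T(U)-N\log d-\frac{2\Lambda(T)}M-\tau QR(T).\tag{19}$$

In case (i), $T\cap U\subset\prod_i(Y_i\cap\Delta_i)$. Hence
$$G\le M\,\mathrm{Id}+e^\tau A_1\otimes\dots\otimes A_N .$$
The eigenvalues of the right side are indexed by $(u_1,\dots,u_N)\in\{1,\dots,d\}^N$. By (17), they satisfy
$$M+e^\tau\prod_i\gamma_{i,u_i}\le(2M)^{N-1}\min_i(1+e^\tau\gamma_{i,u_i})\le(3M)^N\exp\big(\tau\min_ix_{i,u_i}\big).$$

In case (ii), let $\tilde A_i$ act as $A_i$ on the $i$-th tensor factor and as the identity on the others. If $z\in T$ and $z_i\in\Delta_i$, then $\mathbf v(z)\mathbf v(z)^\dagger\le\tilde A_i$. Hence
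$$G\le M\Big(\mathrm{Id}+e^\tau\sum_i\tilde A_i\Big).$$
By (17), the eigenvalues of the right side satisfy
$$M\Big(1+e^\tau\sum_i\gamma_{i,u_i}\Big)\le3NM^2\exp\big(\tau\max_ix_{i,u_i}\big)\le(3M)^N\exp\big(\tau\max_ix_{i,u_i}\big).$$

Consider the minimum in case (i) and the maximum in case (ii). The proportion of indices $(u_1,\dots,u_N)$ for which it exceeds $s$ is $\Phi(p_1(s),\dots,p_N(s))$. So in both cases
$$\frac1M\log\det G\le N\log 3M+\tau\int_0^1\Phi(p_1(s),\dots,p_N(s))\,ds .$$
The partial derivatives of $\Phi$ on $[0,1]^N$ lie in $[0,1]$. Therefore
$$\Phi(p_1,\dots,p_N)\le\Phi(a_1,\dots,a_N)+\sum_i(p_i-a_i)_+ .$$
By (18),
$$\frac1M\log\det G\le N\log(24M^2)+\tau\Phi(a_1,\dots,a_N)+\tau N\Big(\eta+\frac1d\Big).$$
Comparing with (19) proves the proposition. ∎

**Proof of Theorem 3.** For (a) and (b) we may assume $H\le1/25$, which forces $d\ge2$. Choose
$$Q=\lceil(2H)^{-1/2}\rceil,\qquad t=\frac{2\sqrt{2H}}{W_Q},\qquad\tau=td .$$
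Note that $\log(24\,dM^2)\le(2N+1)\log2d\le4N\log2d$. By Proposition 10 and Lemma 6, every $d$-unisolvent set $T$ of algebraic points satisfies $\mathbb E_\sigma D(\sigma T)\le B(\bar h(T))$, where
$$B(y)=\frac NQ+2Q\Big(y+\frac Nd\Big)+\frac{NtW_Q^2}4+\frac2t\Big(y+\frac{2N^2\log2d}d\Big).$$
The function $B$ is affine with positive coefficients. By (2) and (10),
$$B(\bar h(S))\le N\Big(\frac1Q+2QH+W_Q\sqrt{2H}\Big)\le N\Psi(H).$$

(a) The unisolvent case is now proved. Suppose $S$ is an orbit over a field $K$, and no nonzero element of $\mathcal P_d$ vanishes on $S$. The evaluation matrix of $\mathcal P_d$ on $S$ then has rank $M$, so $S$ contains a $d$-unisolvent set $T$. All points of $S$ have the same height, so $\bar h(T)=\bar h(S)$.

The group $\mathrm{Gal}(\overline{\mathbb Q}/K)$ acts transitively on $S$ through a finite group. Hence $\mu_S$ is the average of the measures $\mu_{gT}$ over the elements $g$ of this finite group. Each $gT$ is $d$-unisolvent. Discrepancy is a convex function of the measure, so $\mathbb E_\sigma D(\sigma S)\le B(\bar h(S))$.

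(b) Remove disjoint $d$-unisolvent subsets $T_1,\dots,T_m$ from $S$ for as long as possible. A nonzero element of $\mathcal P_d$ vanishes on the remainder, so the remainder has at most $\varepsilon_d(S)|S|$ points. Therefore
$$\mathbb E_\sigma D(\sigma S)\le\varepsilon_d(S)+\frac M{|S|}\sum_{j=1}^mB(\bar h(T_j))\le\varepsilon_d(S)+B(\bar h(S)).$$

(c) Choose $a\in(0,1)$ with $a^{N-1}\sqrt2/\pi>c$, and apply Proposition 9 with $h=H$. Put $d=|S_+(\alpha_j)|$ and $S=S_+(\alpha_j)^N$. This product set is $d$-unisolvent, and $\bar h(S)=Nh(\alpha_j)$. Thus (2) holds for large $j$.

Let $p_\pm=\mu_{S_\pm(\alpha_j)}(\Delta_a)$. Theorem 1 gives $|p_\pm-a|\le2\Psi(H)$. Testing on $\Delta_a^N$, we find, as $H\to0$,
$$\mathbb E_\sigma D(\sigma S)\ge\frac{p_+^N-p_-^N}2\ge Np_-^{N-1}\,\frac{p_+-p_-}2\ge\Big(a^{N-1}\frac{\sqrt2}\pi-o(1)\Big)N\sqrt{H\log(1/H)}.$$
This proves (c). ∎

## 5. Proof of Corollary 4

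For $N=1$ we have $\mathcal D(\xi)=\deg\xi$, and the corollary follows from Theorem 1. Let $N\ge2$. Implied constants in this section depend only on $N$.

We use the following case of a theorem of Amoroso and Viada [AV]. It is needed nowhere else in the paper.

> There is $C=C(N)$ with the following property. Let $X\subset\mathbb G_m^N$ be a hypersurface of degree at most $\delta$, defined and irreducible over $\mathbb Q$. Put $\theta=C\delta(\log3\delta)^C$. Then every point of $X$ of height less than $1/\theta$ lies in a torsion coset contained in $X$. Moreover, the degrees of the maximal torsion cosets of $X$ that have codimension $r$ in $\mathbb G_m^N$ sum to at most $\theta^r$.

Here a torsion coset is a translate of a subtorus by a torsion point.

Let $d\ge1$ be maximal such that no nonzero element of $\mathcal P_d$ vanishes on $S$. Since $S$ is Galois stable, some nonzero element of $\mathcal P_{d+1}$ with rational coefficients vanishes on $S$. So $\xi$ lies on a hypersurface $X$ as above with $\delta=Nd$. We claim that
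$$x\gg\frac1{d(\log2d)^{C+1}}.\tag{20}$$

This is clear if $h(\xi)\ge1/\theta$. Otherwise $\xi$ lies in a maximal torsion coset $Z\subset X$, of some codimension $r\geq 1$. We can write
$$Z=\{z:z^m=\xi^m\text{ for all }m\in\Gamma\},$$
where $\Gamma\subset\mathbb Z^N$ is a saturated lattice of rank $r$. The character $m\mapsto\xi^m$ of $\Gamma$ has finite order, say $q$.

The coset $Z$ has $\varphi(q)$ distinct Galois conjugates, where $\varphi$ is Euler's function. All of them are maximal torsion cosets of $X$. By fixing $N-r$ coordinates, we see that $\deg Z$ is at least the absolute value of each $r\times r$ minor of a basis of $\Gamma$. So $\deg Z\gg\operatorname{covol}\Gamma$, and therefore
$$\varphi(q)\operatorname{covol}\Gamma\ll\theta^r.$$
Since $q\ll\varphi(q)\log(2\varphi(q))$, the kernel of the character has covolume $q\operatorname{covol}\Gamma\ll\theta^r\log\theta$. By Minkowski's theorem there is $m\ne0$ with $\xi^m=1$ and $\|m\|_1\ll\theta\log\theta$. Hence $\mathcal D(\xi)\ll\theta\log\theta$, which proves (20).

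If $d\ge x^{-2}$, then $(\log2d)/d\ll x$. Otherwise $\log2d\ll\log(1/x)$, and (20) gives
$$\frac{\log2d}{d}\ll x\big(\log(1/x)\big)^{C+2}.$$
In either case Theorem 3(a) applies with $H$ equal to a constant multiple of $x(\log(1/x))^{C+2}$. Since $\sigma S=S$ for every $\sigma$, the corollary follows with $\kappa(N)=(C+3)/2$. ∎
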